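\documentclass[11pt]{article}

\usepackage{latexsym,amsmath}

\title{A Short Proof that Poor Man's Logic\\
with Two Successors is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\noindent {\bf Proof.}\quad}{\qed\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\qed{{\ \nolinebreak\hfill\mbox{$\Box$}}}
\newcommand{\Ftwo}{\mathcal{F}_{\leq 2}}
\newcommand{\Fser}{\mathcal{F}_{\geq 1}}
\newcommand{\ALEN}{$\mathcal{ALEN}$}
\newcommand{\ALE}{$\mathcal{ALE}$}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\maketitle

\begin{abstract}
Poor man's logic is the fragment of modal logic that has only literals,
$\wedge$, $\Box$, and $\Diamond$. Hemaspaandra proved that its
satisfiability problem is PSPACE-complete when no world may have more
than two successors, and deduced that the description logic \ALEN\ is
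PSPACE-complete. We give a simpler proof. A quantified Boolean formula is
translated symbol by symbol, so that moving to a successor amounts to
fixing the first variable. There is no tree of stored assignments to
analyze and no counting argument. The proof also shows that one
propositional variable suffices for both results. In the last section, we
give a direct proof of her companion theorem that the problem is in P on
serial frames.
\end{abstract}

\sloppy

\section{Introduction}

Lower bounds for modal satisfiability usually lean on propositional logic.
Ladner's PSPACE-hardness proof~\cite{ladner}, for instance, builds a tree of
truth assignments and evaluates a Boolean formula at its leaves.

But some modal languages are too weak to state that Boolean formula. One of
them is poor man's logic, the modal counterpart of the description logic
\ALE, which has no disjunction and negates only variables. Over all frames,
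its satisfiability problem is coNP-complete (Schmidt-Schau\ss\ and
Smolka~\cite{ss}, Donini et al.~\cite{dhlsnn}).
Hemaspaandra~\cite[Theorem~4.2]{hem} showed that the problem is
PSPACE-complete if every world is limited to two successors. This also
settled the complexity of \ALEN, which Donini et al.~\cite{dlnn} had left
open. Many other fragments have been classified since then
(see~\cite{hss,lv} and the survey~\cite{survey}), but we know of no other
proof of her theorem.

Her proof starts from a quantified Boolean formula with alternating
quantifiers and exactly three different variables in each clause. It uses
the formula
\[
\bigwedge_{i=1}^n \Box^{i-1}(\Diamond\Box^{n-i}p_i \wedge
\Diamond\Box^{n-i}\ol{p_i})
\]
to force a complete binary tree in which every assignment to
$p_1,\ldots,p_n$ is stored in exactly one leaf, and in which the leaves
below a world of depth $i$ agree on $p_i$. For each clause, another formula
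marks at least $2^{n-3}$ leaves that falsify the clause. Since there are
only $2^{n-3}$ such leaves, all of them are marked. A final conjunct says
that the existential player can avoid the marks.

Is it necessary to store the assignments? We will show that it is not. If
the value of a variable is tested at the step where it is chosen, it can
then be forgotten. This simplifies the proof in three ways.
\begin{enumerate}
\item The displayed formula disappears, together with the analysis of its
models. In an arbitrary model, we look only at one world and its two
successors.
\item The counting argument disappears. All we use is that a world
satisfying $\Diamond p \wedge \Diamond\ol{p}$ has just one successor of
each kind.
\item Neither the prefix nor the width of the clauses needs to be
normalized, and the reduction uses two variables instead of $n+1$.
A substitution brings this down to one.
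\end{enumerate}

The ingredients come from two sources. Marking the falsifying assignments,
and asking the existential player to avoid the marks, is Hemaspaandra's
idea. Reading the $i$th truth value from a single atom at depth $i$, and
translating the prefix and the clauses one position at a time, comes from
Schmidt-Schau\ss\ and Smolka's lower bound for $\mathcal{ALC}$~\cite{ss}.
Their translation of a clause uses disjunctions of the form
$\Box(p \vee \psi)$. Our observation is that $\Diamond(\ol{p} \wedge \psi)$
does the same job when there are two successors that disagree on $p$, and
that combining the two ideas in this way makes the global part of the
argument unnecessary. Clauses written as paths with wildcards also occur in
lower bounds for XPath with negation~\cite{bfg}.

The main theorem is proved in Section~\ref{s:two}, and the application to
\ALEN\ is in Section~\ref{s:alen}. The last section, which is independent of
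these two, treats frames in which every world has a successor.

\section{Definitions}

\subsection*{Syntax}
A {\em literal} is a propositional variable $p$ or its negation $\ol{p}$;
we regard both as atomic. {\em Formulas} are built from literals using
$\wedge$, $\vee$, $\Box$, and $\Diamond$. A {\em poor man's formula} is one
in which $\vee$ does not occur. The {\em modal depth} of a formula is the
largest number of nested modal operators in it.

\subsection*{Semantics}
A {\em frame} is a non-empty set of worlds with a binary successor relation.
A {\em model} on a frame specifies which variables are true at each world.
Literals, $\wedge$, and $\vee$ are evaluated at a world in the usual way.
The formula $\Box\psi$ holds at $w$ if $\psi$ holds at all successors of
$w$, and $\Diamond\psi$ holds at $w$ if $\psi$ holds at some successor of
$w$.

A formula is {\em satisfiable with respect to} a class of frames if it holds
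at some world of some model on a frame in the class. {\em Poor man's
satisfiability} is the satisfiability problem restricted to poor man's
formulas. Following~\cite{hem}, we write $\Ftwo$ for the class of frames in
which no world has more than two successors, and $\Fser$ for the class of
serial frames, in which every world has a successor.

\subsection*{Patterns and Quantified Boolean Formulas}
A {\em pattern} over an alphabet $D$ is a word over $D \cup \{*\}$. A word
over $D$ {\em matches} a pattern if the two have the same length and agree
wherever the pattern does not have a $*$.

It is PSPACE-hard to decide whether a closed formula
$Q_1x_1 \cdots Q_nx_n\,\phi$ is true, where the $Q_i$ are Boolean
quantifiers and $\phi$ is in conjunctive normal form
(Stockmeyer~\cite{sto}). Discard the tautological clauses, and write each
remaining clause as the pattern over $\{0,1\}$ that is matched by exactly
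the assignments that {\em falsify} it. Thus position $i$ holds $0$ if $x_i$
is in the clause, $1$ if $\ol{x_i}$ is in the clause, and $*$ otherwise. An
instance is now a pair $(Q,C)$, with $Q \in \{\exists,\forall\}^n$ and
$C \subseteq \{0,1,*\}^n$.

If $n = 0$, the only possible clause is the empty one, so $(Q,C)$ is true if
and only if $C = \emptyset$. If $n > 0$, setting $x_1$ to $b \in \{0,1\}$
leaves the clauses
\[
C_b = \{c \mid bc \in C \mbox{ or } {*}c \in C\}.
\]
So $(\exists Q',C)$ is true if and only if $(Q',C_b)$ is true for some $b$,
and $(\forall Q',C)$ is true if and only if $(Q',C_b)$ is true for both $b$.

\section{Poor Man's Satisfiability with at Most Two Successors}
\label{s:two}

Think of a step to a $\ol{p}$ successor as choosing the value $0$, and of a
step to a $p$ successor as choosing the value $1$. As an example, take
$n = 3$ and the clause $x_1 \vee \ol{x_3}$, whose pattern is $0{*}1$. The
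formula
\[
\Diamond(\ol{p} \wedge \Box\Diamond(p \wedge f))
\]
then reads: choose $0$, choose anything, choose $1$, and find the mark $f$.
The reduction writes this down for every clause.

\begin{theorem}[Hemaspaandra~\cite{hem}]
\label{t:main}
With respect to $\Ftwo$, both satisfiability and poor man's satisfiability
are PSPACE-complete.
\end{theorem}

\begin{proof}
We first show that poor man's satisfiability is PSPACE-hard. Associate an
operator with each of the five symbols used in an instance:
\begin{align*}
[0]\psi &= \Diamond(\ol{p} \wedge \psi), &
[\exists]\psi &= \Diamond p \wedge \Diamond\ol{p} \wedge \Diamond\psi,\\
[1]\psi &= \Diamond(p \wedge \psi), &
[\forall]\psi &= \Diamond p \wedge \Diamond\ol{p} \wedge \Box\psi,\\
[*]\psi &= \Box\psi.
\end{align*}
For a word $s = s_1 \cdots s_n$, let $[s]\psi = [s_1]\cdots[s_n]\psi$.
Define
\[
g(Q,C) \;=\; [Q]\ol{f} \;\wedge\; \bigwedge_{c \in C}\, [c]f.
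\]
This is a poor man's formula. Each operator uses its argument once, so $g$
is computable in polynomial time. We claim that $(Q,C)$ is true if and only
if $g(Q,C)$ is satisfiable with respect to $\Ftwo$.

Suppose that $(Q,C)$ is true. Take as worlds the binary words of length at
most $n$, and give each word $u$ of length less than $n$ the successors $u0$
and $u1$. Make $p$ true at exactly the words that end in $1$, and $f$ at
exactly the words that match a pattern in $C$. At a word $u$ of length less
than $n$, the formula $[b]\psi$ says that $\psi$ holds at $ub$, the formulas
$[*]\psi$ and $[\forall]\psi$ say that it holds at both successors, and
$[\exists]\psi$ says that it holds at one or both. So at the empty word,
$[c]f$ says that $f$ holds at all words that match $c$, and $[Q]\ol{f}$ says
that $(Q,C)$ is true. Hence $g(Q,C)$ holds there.

Conversely, suppose that $g(Q,C)$ holds at a world $w$ of a model on a frame
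in $\Ftwo$. We show by induction on $n$ that $(Q,C)$ is true. If $n = 0$,
then $g(Q,C) = \ol{f} \wedge \bigwedge_{c \in C} f$, so $C$ must be empty,
as required. Now let $Q = Q_1Q'$. Since $w$ satisfies
$\Diamond p \wedge \Diamond\ol{p}$, it has a successor $w_0$ satisfying
$\ol{p}$, a successor $w_1$ satisfying $p$, and no others. Therefore, if
$[b]\psi$ or $[*]\psi$ holds at $w$, then $\psi$ holds at $w_b$. It follows
that $w_b$ satisfies $[c]f$ for every $c \in C_b$. Moreover, $w_b$ satisfies
$[Q']\ol{f}$ for some $b$ if $Q_1 = \exists$, and for both $b$ if
$Q_1 = \forall$. For each such $b$, the formula $g(Q',C_b)$ holds at $w_b$,
and so $(Q',C_b)$ is true by induction. Hence $(Q,C)$ is true. This
completes the lower bound.

\medskip

It remains to show that satisfiability for the full language is in PSPACE.
This is a routine adaptation of Ladner's algorithm~\cite{ladner}, which we
include for completeness. On input $\phi$, call the following
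nondeterministic procedure with $\Gamma = \{\phi\}$.
\begin{enumerate}
\item As long as possible, replace a conjunction in $\Gamma$ by its
conjuncts, or a disjunction in $\Gamma$ by a guessed disjunct. Reject if
$\Gamma$ now contains two complementary literals.
\item Guess a partition of $\{\xi \mid \Diamond\xi \in \Gamma\}$ into zero,
one, or two non-empty blocks. For each block $X$ in turn, call the procedure
on $X \cup \{\psi \mid \Box\psi \in \Gamma\}$. Accept if all calls accept.
\end{enumerate}
The procedure is correct by induction on modal depth. If all of $\Gamma$
holds at a world, guess disjuncts that are true there, choose a witnessing
successor for each $\Diamond\xi$, and group the $\xi$ by their witnesses.
If the procedure accepts, take disjoint models for the recursive calls, and
add a new world that satisfies the literals in $\Gamma$ and has one
satisfying world from each of these models as its successors. The recursion
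has depth at most the length of $\phi$, and each level stores a constant
number of sets of subformulas of $\phi$. So the problem is in
nondeterministic polynomial space, which equals PSPACE by Savitch's
theorem~\cite{savitch}.
\end{proof}

The reduction uses only the variables $p$ and $f$, and the second one is
easy to remove.

\begin{corollary}
\label{c:one}
Poor man's satisfiability with respect to $\Ftwo$ is PSPACE-complete for
formulas with one propositional variable.
\end{corollary}

\begin{proof}
In $g(Q,C)$, replace $f$ by $\Diamond p$ and $\ol{f}$ by $\Box\ol{p}$. The
induction is unaffected, since it uses only that these two formulas
contradict each other. To the model of binary words, add one world that
satisfies $p$, and make it a successor of exactly the words at which $f$ was
true. At words of length $n$, the formulas $\Diamond p$ and $\Box\ol{p}$ now
have the truth values that $f$ and $\ol{f}$ had, and shorter words keep
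their successors.
\end{proof}

What goes wrong if a third successor is allowed? The existential player can
then move to a world that the clauses do not reach. The false formula
$\exists x\,(x \wedge \ol{x})$ is mapped by $g$ to
\[
\Diamond p \wedge \Diamond\ol{p} \wedge \Diamond\ol{f} \wedge
\Diamond(\ol{p} \wedge f) \wedge \Diamond(p \wedge f),
\]
which can be satisfied by giving each of the last three diamonds its own
successor. This is the very formula with which Hemaspaandra illustrates the
same point for her reduction.

\section{PSPACE-completeness of \ALEN}
\label{s:alen}

In modal notation, \ALEN\ is poor man's logic with the truth constants, with
several successor relations (roles), and with number restrictions. These are
the atomic formulas $(\leq\! k)$ and $(\geq\! k)$, which bound the number of
successors that the current world has under a given role. Propositional
variables are called atomic concepts, and all frames are allowed.
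Satisfiability for \ALEN\ is in PSPACE, whether numbers are written in unary
(Donini et al.~\cite{dlnn}) or in binary (Tobies~\cite{tobies}). We obtain
Hemaspaandra's matching lower bound~\cite[Theorem~5.1]{hem} with a single
atomic concept.

\begin{corollary}
Satisfiability for \ALEN\ is PSPACE-complete, even with one role, one atomic
concept, and $(\leq\! 2)$ as the only number restriction.
\end{corollary}

\begin{proof}
In the reduction of Corollary~\ref{c:one}, add the conjunct $(\leq\! 2)$ to
the definitions of $[\exists]\psi$ and $[\forall]\psi$. The model built for
a true instance satisfies $(\leq\! 2)$ everywhere. In the converse
direction, the induction step uses the bound on the number of successors
only at the world $w$, where the new conjunct now supplies it.
\end{proof}

\section{Poor Man's Satisfiability with at Least One Successor}

Hemaspaandra contrasts Theorem~\ref{t:main} with the case of serial frames.
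There, satisfiability for the full language is again PSPACE-complete by
Ladner's method~\cite{ladner}, but poor man's satisfiability is in
P~\cite[Theorem~4.1]{hem}. She proves the latter by deriving a criterion on
pairs of conjuncts from a recursive satisfiability test, and then applying
dynamic programming. With patterns, it is enough to compare pairs of
literals. The technique is not new: naming the diamonds and treating the
boxes as wildcards is the disjunction-free case of unification of world
paths, as in Ohlbach~\cite{ohlbach}.

\begin{theorem}[Hemaspaandra~\cite{hem}]
With respect to $\Fser$, poor man's satisfiability can be decided in
polynomial time.
\end{theorem}

\begin{proof}
Given a poor man's formula $\phi$, let $D$ be a non-empty alphabet that has
a separate letter for each occurrence of $\Diamond$ in $\phi$. The {\em
address} of an occurrence of a subformula is the pattern that lists the
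modal operators above it, from the outside in, with $*$ for a box and the
corresponding letter for a diamond. A {\em clash} is a pair of occurrences
of complementary literals whose addresses are matched by a common word. Two
patterns have a common match if and only if they have the same length and
agree wherever neither has a $*$, so clashes can be detected in polynomial
time. We show that $\phi$ is satisfiable with respect to $\Fser$ if and only
if it has no clash.

Suppose that there is no clash. Take all words over $D$ as worlds, and let
the successors of $u$ be the words $ud$ with $d \in D$. Make a variable $p$
true at exactly the words that match the address of an occurrence of the
literal $p$. Since there is no clash, every occurrence of a literal holds at
all words that match its address. This property passes upward through
$\wedge$, $\Box$, and $\Diamond$: at $u$, the diamond with letter $d$ is
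witnessed by $ud$. So $\phi$ holds at the empty word.

Conversely, suppose that $\phi$ holds at a world $w$ of a serial model.
Define a map $h$ from words to worlds as follows. The empty word goes to
$w$, and $h(ud)$ is a successor of $h(u)$, chosen to satisfy $\xi$ if $d$ is
the letter of an occurrence $\Diamond\xi$ that is true at $h(u)$. Then every
occurrence of a subformula holds at $h(u)$ for all $u$ that match its
address. Indeed, this is so for $\phi$, and it passes downward through
$\wedge$ trivially, through $\Box$ because $h(ud)$ is a successor of $h(u)$,
and through $\Diamond$ by the choice of $h(ud)$. A clash would therefore
make two complementary literals true at the same world.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfg}
M.~Benedikt, W.~Fan, and F.~Geerts.
XPath satisfiability in the presence of DTDs.
{\em Journal of the ACM}, 55(2), 2008.

\bibitem{survey}
N.~Bezhanishvili, B.~ten Cate, A.~Ganguly, and A.~Meier.
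Modal fragments.
arXiv:2603.05055, 2026.

\bibitem{dhlsnn}
F.~Donini, B.~Hollunder, M.~Lenzerini, A.~Marchetti Spaccamela, D.~Nardi,
and W.~Nutt.
The complexity of existential quantification in concept languages.
{\em Artificial Intelligence}, 53:309--327, 1992.

\bibitem{dlnn}
F.~Donini, M.~Lenzerini, D.~Nardi, and W.~Nutt.
The complexity of concept languages.
{\em Information and Computation}, 134:1--58, 1997.

\bibitem{hem}
E.~Hemaspaandra.
The complexity of poor man's logic.
{\em Journal of Logic and Computation}, 11(4):609--622, 2001.
Corrected version: arXiv:cs/9911014.

\bibitem{hss}
E.~Hemaspaandra, H.~Schnoor, and I.~Schnoor.
Generalized modal satisfiability.
arXiv:0804.2729, 2008.

\bibitem{ladner}
R.~Ladner.
The computational complexity of provability in systems of modal
propositional logic.
{\em SIAM Journal on Computing}, 6(3):467--480, 1977.

\bibitem{lv}
P.~Lohmann and H.~Vollmer.
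Complexity results for modal dependence logic.
arXiv:1104.0607, 2011.

\bibitem{ohlbach}
H.~J. Ohlbach.
A resolution calculus for modal logics.
In {\em Proceedings of the 9th International Conference on Automated
Deduction}, pages 500--516. Springer, 1988.

\bibitem{savitch}
W.~Savitch.
Relationships between nondeterministic and deterministic tape complexities.
{\em Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{ss}
M.~Schmidt-Schau\ss\ and G.~Smolka.
Attributive concept descriptions with complements.
{\em Artificial Intelligence}, 48:1--26, 1991.

\bibitem{sto}
L.~Stockmeyer.
The polynomial-time hierarchy.
{\em Theoretical Computer Science}, 3:1--22, 1976.

\bibitem{tobies}
S.~Tobies.
PSPACE reasoning for graded modal logics.
{\em Journal of Logic and Computation}, 11(1):85--106, 2001.

\end{thebibliography}

\end{document}
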